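\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Intermittent regularity in all dimensions]{Intermittent $C^{1,1}$-regularity of pathwise (stochastic) Hamilton-Jacobi equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pathwise (stochastic) viscosity solutions of $du=H(Du)\circ dB$ are $C^{1,1}$ in space off a set of times of Hausdorff dimension $1/2$, in every dimension and for every uniformly convex $H\in C^2$. This was known when $d=1$ or $H$ is quadratic. The two-sided Hessian bound of Gassiat--Gess and Lions--Souganidis remains true, with the same constants, once the running extrema of the path are taken over a shorter time interval. For $H\in C^{3,1}_{\rm loc}$ the bound holds for every continuous path, with an explicit interval. Examples show that the interval must be shortened for every nonquadratic $H$ when $d\geq2$, and that $H\in C^2$ is not enough for general paths. Finally, we extend the Brownian regularity result to space dependent Hamiltonians.
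\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers:} 60H15, 35D40, 35F21.

\section{Introduction}

\subsection*{The general setting and results}
We study the regularity in space of the pathwise (stochastic) viscosity solutions of
\begin{equation}\label{eq}
du=H(Du)\cdot d\zeta\ \ \text{in}\ \ \R^d\times(0,\infty),\qquad u(\cdot,0)=u_0\in\BUC(\R^d),
\end{equation}
where $\zeta:[0,\infty)\to\R$ is continuous, $\zeta(0)=0$, and, for some $\Theta\geq\theta>0$,
\begin{equation}\label{H}
H\in C^2(\R^d)\quad\text{and}\quad \theta I\leq D^2H\leq\Theta I.
\end{equation}
Our main result is that, when $\zeta$ is a Brownian motion, \eqref{H} alone implies that $u(\cdot,t)\in C^{1,1}(\R^d)$ off a set of times of dimension $1/2$.

We write
\[
F(p):=\sqrt{D^2H(p)},\qquad \W[f]:=F(Df)\,D^2f\,F(Df),
\]
\[
M(s,t):=\max_{[s,t]}\zeta,\quad m(s,t):=\min_{[s,t]}\zeta,\quad M(t):=M(0,t),\quad m(t):=m(0,t),
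\]
and we call $H$ quadratic if $D^2H$ is constant. The paper is about the estimate
\begin{equation}\label{est}
-\frac{1}{\zeta(t)-m(s,t)}\,I\ \leq\ \W[u(\cdot,t)]\ \leq\ \frac{1}{M(s,t)-\zeta(t)}\,I\quad\text{in}\ \ \R^d.
\end{equation}
Such inequalities are meant in the viscosity sense, and a bound with zero denominator is void. If both denominators are positive, \eqref{est} implies that $u(\cdot,t)\in C^{1,1}(\R^d)$.

We first recall what was known. For $H(p)=|p|^2/2$, Gassiat and Gess \cite{GG} proved \eqref{est} with $s=0$ by iterating the estimates of Lasry and Lions \cite{LL}. Lions and Souganidis introduced the matrix $\W$ and proved \eqref{est} with $s=0$ when $d=1$ or $H$ is quadratic \cite[Theorem 1.5]{LS}. In these two cases they deduced the $C^{1,1}$-regularity for Brownian paths off a set of times of dimension $1/2$ \cite[Theorem 1.7]{LS}. For the remaining Hamiltonians they obtained a Lipschitz bound. They also showed that one-sided bounds on $\W$ do not propagate from singular data, and concluded that the iteration cannot give smooth solutions. The results of \cite{LS} on the long time behavior were later extended in \cite{GGLS2}, but we are not aware of any two-sided Hessian bound for \eqref{eq} with general data when $d\geq2$ and $H$ is not quadratic.

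We do not try to propagate a Hessian bound. Instead we follow the largest slope that occurs at a singular point. This quantity must drop whenever a singularity survives a reversal of the path followed by a shorter excursion. Since it is bounded, the singularities eventually disappear, and from then on the equation is reversible.

To state this precisely, let $S^\pm(a)$, for $a\geq0$, be the solution operators of
\begin{equation}\label{det}
u_t=\pm H(Du)\ \ \text{in}\ \ \R^d\times(0,\infty).
\end{equation}
We call a function \emph{singular} if it fails to be differentiable at some point, and we write $\|\cdot\|$ for the $L^\infty$-norm.

\begin{theorem}\label{alt}
Assume \eqref{H}. For every $\ep>0$ there is a nondecreasing function $\Lambda_\ep:[0,\infty)\to[0,\infty)$, depending only on $H$ and $\ep$, with the following property. Let $\ell_0>\dots>\ell_N>0$, $f_{-1}\in\BUC(\R^d)$ and $f_n:=S^\pm(\ell_n)f_{n-1}$, where the signs alternate. If $\|Df_0\|\leq R$ and
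\begin{equation}\label{sum}
\sum_{n=1}^N\Big(\log\frac{\ell_{n-1}}{\ell_n}-\ep\Big)_+>\Lambda_\ep(R)\,R^2,
\end{equation}
then $f_N$ is not singular. If $H\in C^{3,1}_{\rm loc}(\R^d)$, then $\ep=0$ is allowed. If $d=1$ or $H$ is quadratic, then $\ep=0$ is allowed with $\Lambda_0\equiv0$.
\end{theorem}

We turn to the intermittent regularity. The exceptional times are the one-sided local extrema of the path,
\[
E(\zeta):=\{t>0:\ \zeta(t)=M(s,t)\ \text{or}\ \zeta(t)=m(s,t)\ \text{for some}\ s\in[0,t)\}.
\]
Our main theorem removes the assumption ``$d=1$ or $H$ is quadratic'' from the $C^{1,1}$-regularity in \cite[Theorem 1.7]{LS}.

\begin{theorem}\label{main}
Let $d\geq1$ and assume \eqref{H}. For almost every Brownian path $\zeta$ the following holds. For every solution $u$ of \eqref{eq} and all $0<t_1<t_2$, there exists $h\in(0,t_1]$, which depends on $u$ only through $\osc u_0$, such that
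\[
\eqref{est}\ \text{holds with}\ s=t-h\ \text{for all}\ t\in[t_1,t_2].
\]
In particular, every solution belongs to $C^{1,1}(\R^d)$ at every $t\in(0,\infty)\setminus E(\zeta)$. The set $E(\zeta)$ has Hausdorff dimension $1/2$.
\end{theorem}

For smoother Hamiltonians the path may be arbitrary and the interval is explicit.

\begin{theorem}\label{path}
Assume \eqref{H} and that $H\in C^{3,1}_{\rm loc}(\R^d)$ or $d=1$. Let $\zeta$ be any continuous path, let $u$ solve \eqref{eq}, fix $t$ with $M(t)>m(t)$, and set
\begin{equation}\label{R}
R^2:=\frac{2\osc u_0}{\theta\,(M(t)-m(t))}.
\end{equation}
Then \eqref{est} holds for every $s\in[0,t]$ such that
\begin{equation}\label{window}
M(s,t)-m(s,t)\leq e^{-\Lambda_0(R)R^2}\,(M(t)-m(t)).
\end{equation}
In particular, $u(\cdot,t)\in C^{1,1}(\R^d)$ if $t\notin E(\zeta)$. Moreover, with $K:=2\theta^{-1}\Lambda_0(R)\osc u_0$,
\begin{equation}\label{K}
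-\frac{1}{(\zeta(t)-m(t)-K)_+}\,I\leq\W[u(\cdot,t)]\leq\frac{1}{(M(t)-\zeta(t)-K)_+}\,I.
\end{equation}
\end{theorem}

When $d=1$ or $H$ is quadratic, $K=0$ and \eqref{K} is \cite[Theorem 1.5]{LS}. In general $K$ is nonincreasing in $t$, while, for a Brownian path, $\zeta(t)-m(t)$ and $M(t)-\zeta(t)$ are typically of order $\sqrt t$.

The next two results concern optimality. The first shows that $s=0$ is possible in \eqref{est} only in the cases treated in \cite{LS}, and that the dimension $1/2$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $d\geq2$ and assume that $H$ satisfies \eqref{H} and is not quadratic.

(i)~There exist $v\in\BUC(\R^d)$ and $r\in(0,1)$ such that $S^-(k)S^+(1)v$ is singular for every $k\geq r$.

(ii)~For almost every Brownian path $\zeta$ there is a solution of \eqref{eq} for which the set of times $t$ such that $m(t)<\zeta(t)<M(t)$ and $u(\cdot,t)$ is singular has Hausdorff dimension $1/2$.
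\end{theorem}

The second shows that, for general paths, some smoothness beyond \eqref{H} is needed.

\begin{theorem}\label{counter}
For every $d\geq2$ there exist $H$ satisfying \eqref{H}, a continuous path $\zeta$ and a solution $u$ of \eqref{eq} such that $1\notin E(\zeta)$ and $u(\cdot,1)\notin C^{1,1}(\R^d)$.
\end{theorem}

We do not know the least smoothness, between $C^2$ and $C^{3,1}$, that gives regularity off $E(\zeta)$ for all continuous paths.

Finally, the method does not rely on translation invariance.

\begin{theorem}\label{xdep}
Let $H\in C^2(\R^d\times\R^d)$ be $\Z^d$-periodic in $x$ with $\theta I\leq D^2_pH\leq\Theta I$. For almost every Brownian path $\zeta$, every solution of $du=H(x,Du)\cdot d\zeta$ with continuous periodic initial datum belongs to $C^{1,1}(\R^d)$ at every $t\in(0,\infty)\setminus E(\zeta)$.
\end{theorem}

\subsection*{Organization of the paper}
Theorem~\ref{alt} is proved in section~2. Section~3 contains the facts we need about pathwise solutions. Theorems~\ref{main} and~\ref{path} are proved in section~4, Theorems~\ref{sharp} and~\ref{counter} in section~5, and Theorem~\ref{xdep} in section~6.

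\section{The regularity result for \eqref{det}}

Let $L$ be the convex conjugate of $H$. Then $DL=(DH)^{-1}$, $D^2L(DH(p))=F(p)^{-2}$ and $\Theta^{-1}I\leq D^2L\leq\theta^{-1}I$. With $c_a(x,y):=aL((y-x)/a)$, the Lax-Oleinik formulae read
\begin{equation}\label{LO}
\begin{split}
S^+(a)v(x)&=\max_y\,[v(y)-c_a(x,y)],\\
S^-(a)v(y)&=\min_x\,[v(x)+c_a(x,y)].
\end{split}
\end{equation}
These are order preserving semigroups on $\BUC(\R^d)$ which increase neither the oscillation nor the Lipschitz constant. Replacing $v$ by $-v$ and $H(p)$ by $H(-p)$ exchanges them, so each statement below needs to be proved for one sign only. It follows from \eqref{LO} that
\begin{equation}\label{order}
S^+(a)S^-(a)v\leq v\leq S^-(a)S^+(a)v,
\end{equation}
and, hence, $S^\pm(a)S^\mp(a)S^\pm(a)=S^\pm(a)$.

For $f=S^\pm(a)v$ with $a>0$, let $P_f(z)$ be the set of the momenta $DL((y-x)/a)$ of the optimal pairs $(x,y)$ in the formula for $f(z)$. We use the following standard fact (see \cite[Section 3.4]{CS}). The convex hull of $P_f(z)$ is the subdifferential of $f$ at $z$ for the sign $+$, and the superdifferential for the sign $-$. Moreover, $f$ is differentiable at $z$ if and only if $P_f(z)$ is a single point. In particular, $|p|\leq\|Df\|$ for $p\in P_f(z)$.

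The first lemma is the classical regularizing effect, in the form given in \cite{LS}.

\begin{lemma}\label{reg}
If $f=S^+(a)v$ (resp.\ $f=S^-(a)v$), then $\W[f]\geq-a^{-1}I$ (resp.\ $\W[f]\leq a^{-1}I$). In both cases, $\|Df\|^2\leq 2\osc v/(\theta a)$.
\end{lemma}

\begin{proof}
Let $y$ be optimal for $f(x)=S^+(a)v(x)$, with momentum $p$. Then $v(y)-c_a(\cdot,y)$ touches $f$ from below at $x$, where it has gradient $p$ and Hessian $-a^{-1}F(p)^{-2}$. This gives the first claim. It also gives $f(x+z)\geq f(x)+p\cdot z-|z|^2/(2\theta a)$, and the choice $z=\theta ap$ yields the second.
\end{proof}

The second lemma, which is also known (see \cite{BCJS,B} and \cite[Section 3]{CCH}), says that the evolution is reversible if it ends at a differentiable function.

\begin{lemma}\label{rev}
If $f\in\BUC(\R^d)$ and $g=S^\mp(k)f$ is not singular, then $S^\pm(a)g=S^\mp(k-a)f$ for all $a\in[0,k]$.
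\end{lemma}

\begin{proof}
Let $g=S^-(k)f$ and $a>0$. The inequality $S^+(a)g\leq S^-(k-a)f$ follows from \eqref{order}. Given $z$, let $y$ be optimal for $S^+(a)g(z)$ and let $x$ be optimal for $g(y)$. Then $DL((y-z)/a)=Dg(y)=DL((y-x)/k)$. Hence $c_k(x,y)=c_{k-a}(x,z)+c_a(z,y)$, where, if $a=k$, $z=x$ and $c_0(x,x):=0$. Therefore
\[
S^+(a)g(z)=f(x)+c_{k-a}(x,z)\geq S^-(k-a)f(z).\qedhere
\]
\end{proof}

For $\ep\geq0$, let $\Lambda_\ep(R)$ be the least $\Lambda\geq0$, or $\infty$ if there is none, such that
\begin{equation}\label{Lambda}
\Theta\sum_i\mu_i\big[D^2L(DH(p_i)+z)-D^2L(DH(p)+z)\big]\eta\cdot\eta\leq\ep+\Lambda\sum_i\mu_i|p_i-p|^2
\end{equation}
for all finite convex combinations $p=\sum_i\mu_ip_i$ with $|p_i|\leq R$, all $|z|\leq2\Theta R$ and all $|\eta|=1$. This constant does not change when $H(p)$ is replaced by $H(-p)$.

If $\ep>0$, then $\Lambda_\ep(R)<\infty$. Indeed, by uniform continuity, there is $\delta>0$ such that the bracket in \eqref{Lambda} has norm at most $\ep/\Theta$ when $|p_i-p|\leq\delta$. Otherwise its norm is at most $\theta^{-1}\leq\theta^{-1}\delta^{-2}|p_i-p|^2$.

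If $H\in C^{3,1}_{\rm loc}$, then $p\mapsto D^2L(DH(p)+z)$ is $C^{1,1}$ on bounded sets, uniformly for bounded $z$. The first order terms of its expansion at $p$ cancel in \eqref{Lambda}, and so $\Lambda_0(R)<\infty$. If $H$ is quadratic, $\Lambda_0\equiv0$.

For a singular $f=S^\pm(a)v$ we define
\[
\En(f):=\sup\{|p|^2:\ p\in P_f(z)\ \text{and $f$ is not differentiable at $z$}\}.
\]
The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $0<k<\ell$, $f=S^\pm(\ell)v$, $g=S^\mp(k)f$, $\|Df\|\leq R$ and $\Lambda_\ep(R)<\infty$. If $g$ is singular, then $d\geq2$, $f$ is singular, $\En(g)\leq\En(f)$, and
\begin{equation}\label{drop}
\log\frac\ell k\leq\ep+\Lambda_\ep(R)\,\big(\En(f)-\En(g)\big).
\end{equation}
\end{lemma}

\begin{proof}
We take $f=S^+(\ell)v$ and set $r:=k/\ell$. Let $y$ be a point where $g$ is not differentiable, and let $p\in P_g(y)$ be arbitrary. Let $x$ be the corresponding minimizer, so that $(y-x)/k=DH(p)$. There is a second minimizer $x'\neq x$, with momentum $p'$, and we set
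\[
e:=\frac{x-x'}{k}=DH(p')-DH(p),\qquad 0<|e|\leq2\Theta R.
\]

The function $g(y)-c_k(\cdot,y)$ touches $f$ from below at $x$ with gradient $p$. Thus $p$ belongs to the subdifferential of $f$ at $x$, and it is a convex combination
\[
p=\sum_i\mu_ip_i\quad\text{with}\quad p_i\in P_f(x).
\]
The points $y_i:=x+\ell DH(p_i)$ are optimal for $f(x)$ and admissible for $f(x')$. Since both $x$ and $x'$ are optimal for $g(y)$, we find, for every $i$,
\begin{equation}\label{four}
c_k(x',y)-c_k(x,y)=f(x)-f(x')\leq c_\ell(x',y_i)-c_\ell(x,y_i).
\end{equation}

For $q\in\R^d$ and $\rho\in(0,1]$, let $G(q,\rho):=\rho^{-1}[L(DH(q)+\rho e)-L(DH(q))]$. Then
\begin{equation}\label{G}
\begin{split}
G(q,\rho)&=\int_0^1DL(DH(q)+\sigma\rho e)\cdot e\,d\sigma\\
&=q\cdot e+\rho\int_0^1(1-\sigma)\,D^2L(DH(q)+\sigma\rho e)\,e\cdot e\,d\sigma.
\end{split}
\end{equation}
After division by $k$, \eqref{four} reads $G(p,1)\leq G(p_i,r)$. The first line of \eqref{G} and $D^2L\geq\Theta^{-1}I$ give $G(p,1)-G(p,r)\geq(1-r)|e|^2/(2\Theta)$. Hence
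\begin{equation}\label{gain}
G(p_i,r)-G(p,r)\geq\frac{1-r}{2\Theta}\,|e|^2>0\quad\text{for every}\ i.
\end{equation}
If $d=1$, then $G(\cdot,r)$ is monotone and \eqref{gain} is impossible. In any case \eqref{gain} shows that $p_i\neq p$, so $P_f(x)$ is not a single point. It follows that $f$ is singular, $|p_i|^2\leq\En(f)$, and
\begin{equation}\label{var}
0\leq V:=\sum_i\mu_i|p_i-p|^2=\sum_i\mu_i|p_i|^2-|p|^2\leq\En(f)-|p|^2.
\end{equation}

We now average \eqref{gain} with the weights $\mu_i$ and use the second line of \eqref{G}. The linear terms cancel, and \eqref{Lambda} yields
\begin{equation}\label{ratio}
1-r\leq r\,\big(\ep+\Lambda_\ep(R)V\big).
\end{equation}
Since $\log(1/r)\leq(1-r)/r$, the remaining claims follow from \eqref{var} and \eqref{ratio} by letting $|p|^2\to\En(g)$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{alt}]
Note that \eqref{sum} requires $N\geq1$. If $d=1$, Lemma~\ref{key} shows that $f_N$ is never singular, and we redefine $\Lambda_0:=0$.

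Let $d\geq2$ and suppose that $f_N$ is singular. Since $\|Df_n\|\leq R$ for $n\geq0$, Lemma~\ref{key} shows that $f_0,\dots,f_N$ are all singular and that
\[
\Big(\log\frac{\ell_{n-1}}{\ell_n}-\ep\Big)_+\leq\Lambda_\ep(R)\big(\En(f_{n-1})-\En(f_n)\big)\quad\text{for}\ \ 1\leq n\leq N.
\]
The right hand sides add up to at most $\Lambda_\ep(R)R^2$, which contradicts \eqref{sum}.
\end{proof}

\section{Pathwise viscosity solutions}

We need only the following description of the solutions; see \cite{LS1,S} and \cite[Section 2]{GGLS1}. If $\zeta$ is piecewise linear, $u$ is obtained by applying $S^+(a)$ along each rise and $S^-(a)$ along each descent of size $a$. If piecewise linear paths converge uniformly to $\zeta$ on a compact interval, the corresponding solutions with the same datum converge uniformly to the solution driven by $\zeta$. In particular, a solution can be restarted at any time, and $\osc u(\cdot,t)\leq\osc u_0$.

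The following cancellation property is due to Gassiat, Gess, Lions and Souganidis \cite[Corollary 2.8]{GGLS1}; for $d=1$ see also \cite{HKRS}. We recall a proof.

\begin{lemma}\label{cancel}
If $\zeta(s)=m(s,t)$ and $\zeta(t)=M(s,t)$, then $u(\cdot,t)=S^+(\zeta(t)-\zeta(s))u(\cdot,s)$. If $\zeta(s)=M(s,t)$ and $\zeta(t)=m(s,t)$, then $u(\cdot,t)=S^-(\zeta(s)-\zeta(t))u(\cdot,s)$.
\end{lemma}

\begin{proof}
The piecewise linear interpolations of $\zeta$ on $[s,t]$ satisfy the same hypothesis, so we may assume that $\zeta$ consists of finitely many alternating monotone legs. If there is more than one leg, the hypothesis implies that some shortest leg is neither the first nor the last. By \eqref{order}, $S^\pm(c)S^\mp(b)S^\pm(a)=S^\pm(a-b+c)$ when $b\leq\min(a,c)$. Hence this leg can be removed without affecting $u(\cdot,t)$ or the hypothesis, and we conclude by induction.
\end{proof}

\begin{lemma}\label{stay}
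Let $\zeta([\tau,t])\subset[\alpha,\beta]$ with $\alpha<\beta$. Assume that $\zeta(\tau)=\beta$ and $S^-(\beta-\alpha)u(\cdot,\tau)$ is not singular, or that $\zeta(\tau)=\alpha$ and $S^+(\beta-\alpha)u(\cdot,\tau)$ is not singular. Then there are $f,g\in\BUC(\R^d)$ such that
\[
u(\cdot,t)=S^-(\beta-\zeta(t))f=S^+(\zeta(t)-\alpha)g.
\]
\end{lemma}

\begin{proof}
In the first case let $f:=u(\cdot,\tau)$ and $g:=S^-(\beta-\alpha)f$. By Lemma~\ref{rev},
\[
U(\sigma):=S^-(\beta-\sigma)f=S^+(\sigma-\alpha)g\quad\text{for}\ \ \sigma\in[\alpha,\beta].
\]
Thus $S^\pm(a)U(\sigma)=U(\sigma\pm a)$ whenever $\sigma,\sigma\pm a\in[\alpha,\beta]$. It follows that $u(\cdot,t)=U(\zeta(t))$ for the piecewise linear interpolations of $\zeta$ on $[\tau,t]$, and hence for $\zeta$. The second case is symmetric.
\end{proof}

Next we recall the part of the skeleton of \cite{GGLS1} that follows the global extrema. Fix $t$ with $M(t)>m(t)$ and set $I_0:=[m(t),M(t)]$. Let $\tau_0$ be the last time in $[0,t]$ at which $\zeta$ is at an endpoint of $I_0$, and let $\tau_{-1}<\tau_0$ be a time at which it is at the other endpoint. If $n\geq 0$ and $\tau_n<t$, then $I_{n+1}:=\zeta([\tau_n,t])$ is a nondegenerate interval with endpoint $\zeta(\tau_n)$, and we let $\tau_{n+1}$ be the last time in $[\tau_n,t]$ at which $\zeta$ is at its other endpoint. The construction stops if $\tau_n=t$. We write $\ell_n=\ell_n(t):=|I_n|$.

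By induction, $\zeta$ stays in the interior of $I_n$ on $(\tau_n,t]$. Hence, as long as the terms are defined,
\begin{equation}\label{skel}
I_n=\zeta([\tau_{n-1},t]),\qquad \ell_{n+1}<\ell_n,\qquad I_{n+2}\subset\operatorname{int}I_n,
\end{equation}
and, by Lemma~\ref{cancel},
\begin{equation}\label{skelu}
u(\cdot,\tau_n)=S^\pm(\ell_n)\,u(\cdot,\tau_{n-1})\quad\text{with alternating signs}.
\end{equation}
If the construction stops, then $t\in E(\zeta)$. If it does not, the $\tau_n$ converge and $\ell_n\to0$.

\section{Intermittent regularity}

Both Theorem~\ref{main} and Theorem~\ref{path} follow from the next criterion.

\begin{proposition}\label{crit}
Assume \eqref{H}, let $u$ solve \eqref{eq}, and let $0\leq s<t$ be such that $J:=\zeta([s,t])$ satisfies $0<|J|<\ell_0(t)$. Let $k_0>\dots>k_N$ be the list of those $\ell_n(t)$ which exceed $|J|$, followed by $k_N:=|J|$. If $R^2\geq2\osc u_0/(\theta\ell_0(t))$ and, for some $\ep$ allowed in Theorem~\ref{alt},
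\begin{equation}\label{critsum}
\sum_{i=1}^N\Big(\log\frac{k_{i-1}}{k_i}-\ep\Big)_+>\Lambda_\ep(R)R^2,
\end{equation}
then \eqref{est} holds.
\end{proposition}

\begin{proof}
Let $n:=N-1$ be the last index with $\ell_n>|J|$. The intervals $\zeta([s',t])$, $s'\in[0,t]$, are totally ordered by inclusion. Comparing lengths, we find $\zeta([\tau_n,t])\subset J\subset I_n$. Hence the endpoint $\zeta(\tau_n)$ of $I_n$ is also an endpoint of $J$, on the same side. Say it is the upper one, so that $u(\cdot,\tau_n)=S^+(\ell_n)u(\cdot,\tau_{n-1})$.

Lemma~\ref{reg} gives $\|Du(\cdot,\tau_0)\|\leq R$. By \eqref{skelu} and Theorem~\ref{alt}, $S^-(|J|)u(\cdot,\tau_n)$ is not singular. We apply Lemma~\ref{stay} with $\tau=\tau_n$ and $[\alpha,\beta]=J$, and \eqref{est} follows from Lemma~\ref{reg}.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{path}]
We may assume that $J=\zeta([s,t])$ has positive length. For $\ep=0$ the sum in \eqref{critsum} equals $\log(\ell_0/|J|)$. Thus Proposition~\ref{crit} gives \eqref{est} when the inequality in \eqref{window} is strict. In the case of equality, let $s^*$ be the largest time with $\zeta([s^*,t])=J$, use \eqref{est} on $[s',t]$ for $s'>s^*$, and let $s'\downarrow s^*$.

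If $t\notin E(\zeta)$, every $s<t$ close to $t$ satisfies \eqref{window} and makes both denominators in \eqref{est} positive.

For \eqref{K}, choose $s$ with equality in \eqref{window}. Then $|J|\geq(1-\Lambda_0(R)R^2)\ell_0=\ell_0-K$. Since $J\subset I_0$, we get $m(s,t)\leq m(t)+K$ and $M(s,t)\geq M(t)-K$.
\end{proof}

When $H$ is only $C^2$, we need many of the ratios $\ell_{n-1}/\ell_n$ to stay away from $1$, for all $t$ at once. Set $\lambda:=5/4$, and call $j\in\N$ \emph{sparse for $t$} if the interval $(\lambda^{-j},\lambda^{1-j})$ contains at most three of the numbers $\ell_n(t)$. For related estimates at a fixed time, see \cite[Section 4]{GGLS1}.

\begin{lemma}\label{BM}
For almost every Brownian path and all $T,j_0\in\N$, there exists $k>j_0$ such that every $t\in(0,T]$ has a sparse index in $(j_0,k]$.
\end{lemma}

\begin{proof}
Fix $T$ and $j_0$, and extend $\zeta$ to a two-sided Brownian motion. For $q\geq0$, $W_q(s):=\zeta(q-s)-\zeta(q)$ is a Brownian motion. Let $\sigma(x)$ be the first time $s$ at which $W_q([0,s])$ has length $x$, and consider the event
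\[
A_q(x):=\big\{W_q([0,\sigma(x)])\subset\operatorname{int}W_q([0,\sigma(\lambda x)])\big\},
\]
which is determined by $W_q$ up to time $\sigma(\lambda x)$.

At time $\sigma(x)$, $W_q$ is at one endpoint of its range. On $A_q(x)$ it must then reach the other endpoint before getting to distance $\lambda x$ from it. By the strong Markov property and the gambler's ruin formula, the conditional probability of $A_q(x)$ given the past at $\sigma(x)$ is at most $1-1/\lambda=1/5$. Therefore
\[
\mathbb P\Big(\bigcap_{j_0<j\leq k}A_q(\lambda^{-j})\Big)\leq5^{\,j_0-k}.
\]
Let $Q_k:=\lambda^{-3k}\Z\cap[0,T]$. Since $\lambda^3<5$, the Borel-Cantelli lemma shows that, almost surely and for all large $k$, this intersection occurs for no $q\in Q_k$. Since $\zeta$ is locally H\"older continuous with exponent $2/5$, for large $k$ it also oscillates by at most $\lambda^{-k}$ on each subinterval of $[0,T]$ of length at most $\lambda^{-3k}$. Fix $k>j_0$ with both properties.

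Suppose that $t\in(0,T]$ has no sparse index in $(j_0,k]$, and let $q$ be the largest point of $Q_k\cap[0,t]$. Let $j\in(j_0,k]$ and $x:=\lambda^{-j}$. There is $n\geq0$ such that
\[
x<\ell_{n+3}<\ell_{n+2}<\ell_{n+1}<\ell_n<\lambda x.
\]
The oscillation of $\zeta$ on $[\tau_{n+2},t]$ is $\ell_{n+3}>\lambda^{-k}$, so $\tau_{n+2}<q$. Hence $\zeta([\tau_{n+1},q])=I_{n+2}$ and $\zeta([\tau_{n-1},q])=I_n$. Comparing lengths, we get
\[
\zeta(q)+W_q([0,\sigma(x)])\subset I_{n+2}\quad\text{and}\quad I_n\subset\zeta(q)+W_q([0,\sigma(\lambda x)]).
\]
By \eqref{skel}, $A_q(\lambda^{-j})$ occurs for every $j\in(j_0,k]$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
Fix a path which is constant on no interval and satisfies the conclusion of Lemma~\ref{BM}. Set
\[
\ell_*:=M(t_1)-m(t_1),\qquad R^2:=\frac{2\osc u_0}{\theta\ell_*},\qquad\ep:=\frac18\log\lambda,
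\]
and choose $\nu,j_0\in\N$ with $\nu\ep>\Lambda_\ep(R)R^2$ and $\lambda^{-j_0}\leq\ell_*$. Applying Lemma~\ref{BM} $\nu$ times in succession, we find $k$ such that every $t\in(0,t_2]$ has at least $\nu$ sparse indices in $(j_0,k]$. Choose $h\in(0,t_1]$ so that $|\zeta([t-h,t])|\leq\lambda^{-k}$ for all $t\in[t_1,t_2]$.

Let $t\in[t_1,t_2]$ and $J:=\zeta([t-h,t])$. For each sparse $j\in(j_0,k]$, the interval $(\lambda^{-j},\lambda^{1-j})$ lies in $(|J|,\ell_0(t))$. It contains an open interval of logarithmic length $2\ep$ which is free of the $\ell_n(t)$, and which therefore lies in one of the gaps $(k_i,k_{i-1})$ of Proposition~\ref{crit}. A gap containing $b\geq1$ of these disjoint intervals contributes at least $(2b-1)\ep\geq b\ep$ to the sum in \eqref{critsum}. The sum is thus at least $\nu\ep$, and \eqref{est} holds with $s=t-h$. If $t\notin E(\zeta)$, both denominators are positive.

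Finally, $E(\zeta)$ is the union, over rational $s\geq0$, of the sets $\{t>s:\zeta(t)=M(s,t)\}$ and $\{t>s:\zeta(t)=m(s,t)\}$. By L\'evy's theorem each of them is distributed like a translate of the Brownian zero set, which almost surely has dimension $1/2$; see \cite[Chapters 2 and 4]{MP}.
\end{proof}

\section{The optimality of the results}

The first proof tests the equation on the maximum of two fundamental solutions. This is close in spirit to \cite[Theorem 1.4]{LS} and to Loeper's proof \cite{Lo} that the condition of Ma, Trudinger and Wang \cite{MTW} is necessary for regularity in optimal transport.

\begin{proof}[The proof of Theorem~\ref{sharp}]
(i)~If $S^-(k)f$ is not singular, Lemmas~\ref{rev} and~\ref{reg} give $S^-(r)f\in C^{1,1}$ for $0<r<k$. So it suffices to find $v$ and one $r\in(0,1)$ for which $S^-(r)S^+(1)v$ is singular. We assume that there are none and show that $A:=(D^2H)^{-1}$ is constant.

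For $q\in\R^d$ let
\begin{equation}\label{phi}
\phi_q(x):=L(DH(q))-L(DH(q)-x)=q\cdot x-\tfrac12A(q)x\cdot x+o(|x|^2).
\end{equation}
Fix $p$ and $\xi\neq0$, and set $f:=\max(\phi_{p+\xi},\phi_{p-\xi},-1)\in\BUC(\R^d)$ and $v:=S^-(1)f$. For $q=p\pm\xi$ we have $v(DH(q))\geq L(DH(q))$, and so $S^+(1)v\geq\phi_q$. Also $S^+(1)v\geq S^+(1)S^-(1)(-1)=-1$. With \eqref{order} this gives $S^+(1)v=f$. By assumption, $g_k:=S^-(k)f$ is not singular for $0<k<1$.

Let $w:=DH(p)$ and $0<a<\theta/\Theta$. Since
\[
f(x)\geq p\cdot x-\frac{|x|^2}{2\theta}\quad\text{and}\quad c_a(x,aw)\geq aL(w)-p\cdot x+\frac{|x|^2}{2\Theta a},
\]
the point $x=0$ is optimal for $g_a(aw)$. Thus $g_a(aw)=aL(w)$ and $Dg_a(aw)=p$. For $a<k<1$, Lemma~\ref{rev} gives $g_a=S^+(k-a)g_k$, and the maximizer at $aw$ must be $aw+(k-a)DH(p)=kw$. Hence $g_k(kw)=kL(w)$, which implies $f(x)\geq kL(w)-kL(w-x/k)$ for all $x$. Letting $k\to1$, we find $f\geq\phi_p$.

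Let $\eta\perp\xi$. By the implicit function theorem there are points $x_\delta=\delta\eta+o(\delta)$ at which $\phi_{p+\xi}=\phi_{p-\xi}$. For small $\delta$ we have $\frac12(\phi_{p+\xi}+\phi_{p-\xi})=f\geq\phi_p$ at $x_\delta$, and \eqref{phi} yields
\[
\tfrac12\big(A(p+\xi)+A(p-\xi)\big)\eta\cdot\eta\leq A(p)\eta\cdot\eta.
\]
So $A(\cdot)\eta\cdot\eta$ is concave on every hyperplane orthogonal to $\eta$. Being positive, it is constant there.

Now take any $p,p'$ and nonparallel $\eta,\eta'$. The hyperplanes $p+\eta^\perp$ and $p'+\eta'^\perp$ meet at some $q$, and
\[
|A(p)\eta\cdot\eta-A(p')\eta'\cdot\eta'|=|A(q)\eta\cdot\eta-A(q)\eta'\cdot\eta'|\leq\theta^{-1}|\eta-\eta'|\,|\eta+\eta'|.
\]
Letting $\eta'\to\eta$ gives $A(p)=A(p')$.

(ii)~Let $t_1$ be the first time at which $\zeta=1$, and let $t_2$ be the first later time at which $\zeta=m(t_1)$. Let $\tau$ be a maximum point of $\zeta$ on $[0,t_2]$, and set $\ell:=\zeta(\tau)-m(t_1)$. With $v$ and $r$ from (i), let $v_\ell:=\ell v(\cdot/\ell)$ and $u_0:=S^+(-m(t_1))v_\ell$.

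We apply Lemma~\ref{cancel} to the path which rises from $m(t_1)$ to $0$ and then follows $\zeta$, and find $u(\cdot,\tau)=S^+(\ell)v_\ell$. Consider
\[
Z:=\{t\in(\tau,t_2):\ \zeta(t)=m(\tau,t)\leq\zeta(\tau)-r\ell\}.
\]
For $t\in Z$ we have $m(t)<\zeta(t)<M(t)$ and $u(\cdot,t)=S^-(\zeta(\tau)-\zeta(t))S^+(\ell)v_\ell$, which is singular by (i) and scaling. The set $\zeta(Z)$ contains an interval, and $\zeta$ is locally H\"older continuous with every exponent below $1/2$. Hence $Z$ has dimension at least $1/2$. The upper bound follows from Theorem~\ref{main}.
\end{proof}

In the next proof the singularities pass back and forth between the two coordinate axes, at smaller and smaller scales.

\begin{proof}[The proof of Theorem~\ref{counter}]
It is enough to take $d=2$. For $d>2$ we add to $H$ a quadratic in the other variables and use data independent of them.

\smallskip
\emph{The Hamiltonian.} Fix smooth even functions $\beta,\chi$ on $\R$ such that
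\[
\operatorname{supp}\beta\subset\{\tfrac23<|s|<\tfrac32\},\qquad 0\leq\beta(s)\leq\tfrac12(1+s^2),\qquad\beta(1)=1,
\]
\[
\operatorname{supp}\chi\subset\{\tfrac13<|s|<3\},\qquad0\leq\chi\leq1,\qquad\chi=1\ \text{on}\ \operatorname{supp}\beta.
\]
Let $z_n:=10^{-n}$, let $n_0\geq10$ be even, and define
\[
\psi_n(v_1,v_2):=nz_{n+1}^2\,\chi\Big(\frac{v_1}{nz_n}\Big)\beta\Big(\frac{v_2}{nz_{n+1}}\Big),
\]
\[
\psi(v_1,v_2):=\sum_{n\geq n_0}\big[\psi_n(v_1,v_2)+\psi_n(v_2,v_1)\big].
\]
The sets $B_n:=\{nz_n/3<|s|<3nz_n\}$, $n\geq10$, are disjoint, and $\psi_n$ is supported in $B_n\times B_{n+1}$. So the terms of the series have disjoint supports. Since $\|\psi_n\|_{C^2}\leq C/n$, we have $\psi\in C^2(\R^2)$, and $\|D^2\psi\|\leq1/2$ if $n_0$ is large. Let $L(v):=|v|^2/2+\psi(v)$. Its conjugate $H$ satisfies \eqref{H}. Note that $L$ is symmetric in $(v_1,v_2)$, and is even and convex in each variable.

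\smallskip
\emph{An inequality.} For $n\geq n_0$ set $\kappa_n(a,b):=n^{-1}L(na,nb)$ and
\[
\Phi_n(a,b):=\kappa_{n+1}(z_{n+2}-a,b)-\kappa_n(z_n-a,b).
\]
We claim that
\begin{equation}\label{Phi}
\Phi_n(a,b)\geq\Phi_n(0,z_{n+1})\quad\text{for all}\ \ a\geq0\ \text{and}\ b\in\R.
\end{equation}
Up to affine and bounded terms, $\Phi_n$ equals $(a^2+b^2)/2$, so it has a minimum on $\{a\geq0\}$. Since $DL$ is injective, a critical point of $\Phi_n$ satisfies $a=(n+1)z_{n+2}-nz_n<0$. Hence the minimum is attained on $\{a=0\}$.

Write $b=sz_{n+1}$. Only $\psi_n(v_1,v_2)$ and, if $n>n_0$, $\psi_{n-1}(v_2,v_1)$ contribute to $\psi(nz_n,nb)$. The latter vanishes unless $nb\in B_{n-1}$, which forces $|s|\geq30$. Since $\beta\leq2$,
\[
\tfrac1n\,\psi(nz_n,nb)\leq z_{n+1}^2\big(\beta(s)+200\cdot\mathbf 1_{\{|s|\geq30\}}\big).
\]
Keeping only the term $\psi_{n+1}(v_2,v_1)$, we also have
\[
\tfrac1{n+1}\,\psi\big((n+1)z_{n+2},(n+1)b\big)\geq\tfrac1{100}\,z_{n+1}^2\,\chi(s).
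\]
Both are equalities at $s=1$. Thus, for a constant $C_n$, and with equality at $s=1$,
\[
\frac{\Phi_n(0,b)-C_n}{z_{n+1}^2}\geq\frac{s^2}2-\beta(s)+\frac{\chi(s)}{100}-200\cdot\mathbf 1_{\{|s|\geq30\}}.
\]
The right hand side equals $-\frac12+\frac1{100}$ at $s=1$. It is at least this large on $\operatorname{supp}\beta$, and it is nonnegative elsewhere. This proves \eqref{Phi}.

\smallskip
\emph{The singularities.} Let $u_0(y):=\Gamma\,(1-\operatorname{dist}(y,\{(\pm z_{n_0},0)\}))_+$ and $f_{n_0-1}:=u_0$. For $n\geq n_0$, let $f_n:=S^+(1/n)f_{n-1}$ if $n$ is even and $f_n:=S^-(1/n)f_{n-1}$ if $n$ is odd. These functions are even in each variable. We claim that
\begin{equation}\label{ind}
\begin{cases}
(\pm z_n,0)\ \text{are optimal for}\ f_n(0,z_{n+1})&\text{if $n$ is even},\\
(0,\pm z_n)\ \text{are optimal for}\ f_n(z_{n+1},0)&\text{if $n$ is odd}.
\end{cases}
\end{equation}
This holds for $n=n_0$ if $\Gamma$ is large. Assume it for an even $n$. For all $(a,b)$,
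\[
f_n(a,b)\geq f_{n-1}(z_n,0)-\kappa_n(z_n-|a|,b)
\]
and $\kappa_{n+1}(z_{n+2}-a,b)\geq\kappa_{n+1}(z_{n+2}-|a|,b)$. Hence, by \eqref{Phi} and \eqref{ind},
\begin{align*}
f_n(a,b)+\kappa_{n+1}(z_{n+2}-a,b)&\geq f_{n-1}(z_n,0)+\Phi_n(0,z_{n+1})\\
&=f_n(0,z_{n+1})+\kappa_{n+1}(z_{n+2},z_{n+1}).
\end{align*}
This is \eqref{ind} for $n+1$. For odd $n$ the argument is the same, with the signs and the coordinates exchanged. In particular, every $f_n$ is singular.

\smallskip
\emph{The path.} Take $0=t_{n_0-1}<t_{n_0}<\cdots$ with $t_n\to1$. Let $\zeta$ be the continuous path which is linear on $[t_{n-1},t_n]$ with increment $(-1)^n/n$ and is constant on $[1,\infty)$. Then $u(\cdot,t_n)=f_n$. The numbers $a_n:=\zeta(t_n)-\zeta(1)$ tend to $0$ and satisfy $(-1)^na_n>0$, so $1\notin E(\zeta)$.

For even $n$, we apply Lemma~\ref{cancel} to $\zeta|_{[t_{n-1},1]}$ followed by a rise of size $a_n$, and find $S^+(a_n)u(\cdot,1)=f_n$. If $u(\cdot,1)$ were $C^{1,1}$, the maximization problem for $S^+(a_n)u(\cdot,1)$ would be strictly concave for large $n$. Then $f_n$ would not be singular, a contradiction.
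\end{proof}

\section{Space dependent Hamiltonians}

Let $H$ be as in Theorem~\ref{xdep} and let $L(x,\cdot)$ be the conjugate of $H(x,\cdot)$. Formulae \eqref{LO} and \eqref{order} now hold with $c_a(x,y)$ the least action $\int_0^aL(\gamma,\dot\gamma)$ of a curve from $x$ to $y$. The pathwise solutions are again the limits of those driven by piecewise linear paths; see \cite[Corollary 2.7]{GGLS1} and \cite[Section 3]{GGLS2}.

We use the following classical facts (see \cite[Chapter 6]{CS}). Optimal curves are projections of orbits of the Hamiltonian flow, along which $H$ is constant. For $a>0$, $S^+(a)v$ is semiconvex and $S^-(a)v$ is semiconcave. The properties of $P_f(z)$ listed in section~2 hold for the set of momenta at $z$ of the optimal curves. The initial momentum of an optimal curve for $S^-(a)v$ is a subgradient of $v$, and the final momentum of an optimal curve for $S^+(a)v$ is a supergradient of $v$.

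Lemma~\ref{rev} remains true, because the two optimal curves in its proof end at $y$ with the same momentum $Dg(y)$, so that one is the final part of the other. The proofs of Lemmas~\ref{cancel} and~\ref{stay} are unchanged.

We also need the short time behavior of the action. Fix $N>0$. For small $a$ and $|y-x|\leq Na$, the minimizing curve is unique, $c_a$ is $C^2$ in $x$, $-D_xc_a$ is the initial momentum, and, uniformly as $a\to0$,
\begin{equation}\label{short}
a\,D_x^2c_a(x,y)=D^2_vL\Big(x,\frac{y-x}a\Big)+o(1).
\end{equation}
To see this, note that a minimizer has action $O(a)$, so its energy and momentum are bounded in terms of $N$. Let $X_a(x,p)$ be the position at time $a$ of the orbit from $(x,p)$. The quotient $(X_a(x,p)-x)/a$ is the average of $D_pH$ along this orbit, so it converges to $D_pH(x,p)$ in $C^1$ on $\{|p|\leq\rho\}$ for every $\rho$. For small $a$ it is therefore invertible in $p$ on this ball, with an inverse $\pi_a(x,v)$ which is $C^1$-close to $D_vL(x,v)$. This gives the uniqueness and the identity $D_xc_a(x,y)=-\pi_a(x,(y-x)/a)$, from which \eqref{short} follows.

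\begin{proof}[The proof of Theorem~\ref{xdep}]
Fix a path as in the proof of Theorem~\ref{main} and $t\notin E(\zeta)$. The skeleton is infinite and, by \eqref{skel}, $\zeta(t)\in\operatorname{int}I_n$ for all $n$. Let $f_n:=u(\cdot,\tau_n)$. If some $f_n$ with $n\geq0$ is not singular, Lemma~\ref{stay}, with $\tau=\tau_{n-1}$ and $[\alpha,\beta]=I_n$, shows that $u(\cdot,t)$ is both semiconvex and semiconcave, as claimed. We assume that all these $f_n$ are singular and derive a contradiction.

We follow the proof of Lemma~\ref{key} with the energy in place of $|p|^2$, and set
\[
\En_n:=\sup\{H(z,p):\ p\in P_{f_n}(z)\ \text{and $f_n$ is not differentiable at $z$}\}.
\]
Since $f_0$ is Lipschitz continuous, $\En_0<\infty$. Fix $n\geq1$ and write $\ell=\ell_{n-1}$, $k=\ell_n$, $r=k/\ell$ and, say, $f=f_{n-1}=S^+(\ell)v$ and $g=f_n=S^-(k)f$. Let $y$ be a point where $g$ is not differentiable. Consider any optimal curve for $g(y)$, starting at $x$ with momentum $p$. As before, $p=\sum_i\mu_ip_i$ with $p_i\in P_f(x)$.

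The function $f$ is not differentiable at $x$. Otherwise the optimal curve for $f(x)$ would extend the one for $g(y)$, and so $g(y)=S^+(\ell-k)v(y)$. By \eqref{order}, the semiconvex function $S^+(\ell-k)v$ would then touch the semiconcave function $g$ from below at $y$, and $g$ would be differentiable there. Hence, with $V$ as in \eqref{var}, the uniform convexity gives
\begin{equation}\label{energy}
H(x,p)\leq\sum_i\mu_iH(x,p_i)-\tfrac\theta2V\leq\En_{n-1}-\tfrac\theta2V.
\end{equation}
Since the energy is conserved, the supremum of $H(x,p)$ over all choices of $y$ and of the curve is $\En_n$. Thus $\En_n$ is nonincreasing and, being bounded below, converges. Moreover, all the curves involved have speed at most some $N$ independent of $n$.

For large $n$, a second optimal curve for $g(y)$ starts at a point $x'\neq x$, and $e:=(x-x')/k$ satisfies $|e|\leq2N$. Inequality \eqref{four} holds, with $y_i$ the endpoint of the optimal curve with momentum $p_i$. As $n\to\infty$,
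\[
\frac{y-x}k=D_pH(x,p)+o(1)\quad\text{and}\quad\frac{y_i-x}\ell=D_pH(x,p_i)+o(1).
\]
We apply Taylor's formula with integral remainder on the segment $[x,x']$ to both sides of \eqref{four}, and use \eqref{short} with $3N$ in place of $N$. This gives
\[
G(p,1)\leq G(p_i,r)+o(1)|e|^2,
\]
where $G$ is the function \eqref{G} of the frozen Hamiltonian $H(x,\cdot)$, and $o(1)$ is uniform in all the choices made.

Fix $\ep>0$. By periodicity, \eqref{Lambda} holds for all the $H(x,\cdot)$, on the bounded range of $p_i$ and $z$ that occurs, with a single constant $\Lambda$. As in \eqref{ratio}, we obtain $1-r\leq\ep+\Lambda V+o(1)$. Together with \eqref{energy} this yields
\[
1-\frac{\ell_n}{\ell_{n-1}}\leq\ep+\frac{2\Lambda}\theta(\En_{n-1}-\En_n)+o(1).
\]
Since $\ep$ is arbitrary, $\ell_n/\ell_{n-1}\to1$. As $\ell_n\to0$, only finitely many $j\in\N$ are sparse for $t$, which contradicts Lemma~\ref{BM}.
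\end{proof}

\end{document}
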